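\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\proc}[1]{\textup{\textsf{#1}}}

\title{Exactly Uniform Edge Sampling: Optimal Bounds for\\
Independent-Set and Local Graph Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
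\maketitle

\begin{abstract}
How many queries does it take to draw a uniform edge of a graph with $n$ vertices and an unknown number $m$ of edges? Adar and Levi (2026) gave almost-uniform samplers whose cost is within polylogarithmic factors of $R=\min\{\sqrt m,n/\sqrt m\}$ for independent-set (IS) queries, and of $R=\min\{\sqrt m,\sqrt{n/\sqrt m}\}$ for the hybrid model, which also allows degree and neighbor queries.

We show that in both models the complexity is $\Theta(R+\log(n^2/m))$, for all $n$ and $m$. Our samplers are exactly uniform, never fail, and receive no information about $m$, while the lower bound holds for almost-uniform sampling too. With only degree and neighbor queries, the same method gives an exact sampler of cost $O(n/\sqrt m)$ that needs no estimate of $m$. This answers a question of Eden, Narayanan and T\v{e}tek (SOSA 2023).

We also estimate $m$ within a factor $1\pm\eps$ using $O(R/\eps^2)$ queries, and determine the cost of $t$ independent exact samples up to polylogarithmic factors.
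\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Counting the edges of a graph and sampling one of them are two of the most basic tasks for a sublinear algorithm, and it is natural to ask whether they cost the same. Let $G=(V,E)$ be a simple graph with $n$ vertices and $m\ge1$ edges. The algorithm knows $V$ but not $m$.

In the \emph{local} model, the algorithm may ask for the degree of a vertex or for its $i$-th neighbor. In the \emph{independent-set} (IS) model of Beame, Har-Peled, Ramamoorthy, Rashtchian and Sinha~\cite{BHRRS20}, it may ask whether a vertex set spans no edge. The \emph{hybrid} model of Adar, Hotam and Levi~\cite{AHL26} allows all of these queries. We distinguish three tasks.
\begin{itemize}
\item \textbf{Approximate counting:} return a number in $(1\pm\eps)m$ with probability at least $2/3$.
\item \textbf{Almost-uniform sampling:} return an edge with probability at least $2/3$, so that conditioned on this, each edge has probability $(1\pm\eps)/m$.
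\item \textbf{Exact sampling:} return each edge with probability exactly $1/m$.
\end{itemize}
Each model has a characteristic quantity:
\[
R=\begin{cases}
n/\sqrt m&\text{in the local model,}\\[2pt]
\min\{\sqrt m,\ n/\sqrt m\}&\text{in the IS model,}\\[2pt]
\min\big\{\sqrt m,\ \sqrt{n/\sqrt m}\big\}&\text{in the hybrid model.}
\end{cases}
\]
Up to factors $\poly(\log n,1/\eps)$, it is the complexity of approximate counting~\cite{GR08,CLW20,AHL26}. Eden and Rosenbaum~\cite{ER18} matched it for almost-uniform sampling in the local model. Adar and Levi~\cite{AL26} recently did so in the other two. Their samplers make $O(R\log n\log(n/\eps))$ hybrid queries and $R\cdot\poly(\log(n/\eps))$ IS queries, and they prove lower bounds of $\Omega(R)$.

For exact sampling in the local model, Eden, Narayanan and T\v{e}tek~\cite{ENT23} achieve $O(R)$ queries, provided that a constant-factor approximation of $m$ is given. They pose the removal of this assumption as an open problem. It does not suffice to estimate $m$ first, since any positive probability of a wrong estimate can bias the output.

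\subsection{Our results}

Our main theorem eliminates the logarithmic factors, the error and the failure probability from the samplers of~\cite{AL26}. It also removes the assumption of~\cite{ENT23}.

\begin{theorem}[See Lemma~\ref{lem:main}]\label{thm:main}
In each of the hybrid, IS and local models there is an exact edge sampler that is given only $n$ and makes $O(R+\log(n^2/m))$ queries in expectation.
\end{theorem}

The logarithmic term is $O(R)$ in the local model, and in the other two whenever $m\ge\log^2n$. Both terms are necessary, even for a much easier task. Call an algorithm a \emph{weak sampler} if on every graph with $m\ge1$ edges it returns an edge with probability at least $2/3$, and returns no particular edge with probability above $2/m$. Every almost-uniform sampler with $\eps\le1$ is a weak sampler.

\begin{theorem}[See Lemma~\ref{lem:lb-one}]\label{thm:lower}
Let $n\ge4$ and $1\le m\le\binom n2$. In each of the three models, every weak sampler makes $\Omega(R+\log(n^2/m))$ queries in expectation on some graph with $n$ vertices and $m$ edges.
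\end{theorem}

The same tools improve the counting bounds $R\cdot\poly(\log n,1/\eps)$ of~\cite{CLW20} and $O(R\log n/\eps^{5/2})$ of~\cite{AHL26}.

\begin{theorem}[See Lemmas~\ref{lem:count} and~\ref{lem:lb-one}]\label{thm:count}
In the hybrid and IS models, approximate counting takes $O(R/\eps^2)$ queries in expectation. For every fixed $0<\eps\le1/2$ its complexity is $\Theta(R)$.
\end{theorem}

In these two models, then, sampling and constant-accuracy counting have the same cost up to a constant factor precisely when $m=\Omega(\log^2n)$. On sparser graphs sampling is harder.

Finally, we consider many samples.

\begin{theorem}[See Lemmas~\ref{lem:main}, \ref{lem:many} and~\ref{lem:lb-many}]\label{thm:many}
In the hybrid and IS models, $t$ independent and exactly uniform edges can be drawn with
\[
O\Big(\min\big\{t\,(R+\log(n^2/m)),\ (\sqrt m+t)\,\poly(\log n)\big\}\Big)
\]
queries in expectation. If $t\le m\le n^2/10^4$, then $\Omega(\min\{tR,\sqrt m\}+t/\log n)$ queries are necessary.
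\end{theorem}

In this range the cost is $\min\{tR,\sqrt m\}+t$ up to polylogarithmic factors, and it is $\Theta(tR)$ for $2\le t\le\sqrt m/R$. We do not determine the polylogarithmic factors for larger $t$, or the best dependence on $\eps$ in Theorem~\ref{thm:count}.

\subsection{Related work}

The closest work is~\cite{AL26}. From it we take the lone-edge sampler and the loneliness and tininess factors. The short random walks that we use come from~\cite{ER18}. The degree threshold $\sqrt{n\sqrt m}$ and the interleaving of increasing and decreasing guesses for $m$ come from~\cite{AHL26}. Our lower bounds adapt the clique-and-biclique construction and the simulation argument of~\cite{AHL26,AL26}. The $\Omega(R)$ terms in Theorems~\ref{thm:lower} and~\ref{thm:count} are essentially theirs, or those of~\cite{ER18} in the local model. Random colorings were used for edge estimation in~\cite{BHRRS20}, and repeated halving is classical in group testing~\cite{DH00}.

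T\v{e}tek~\cite{Tet20} sampled edges exactly in the local model, for known $m$, by occasionally reading the whole graph and correcting the distribution; see also~\cite{TT22}. We use this device in Section~\ref{sec:many} only. The idea of canceling the bias of an edge sampler with a Bernoulli factory is due to~\cite{ENT23}.

Eden, Mossel and Rubinfeld~\cite{EMR21} showed that in the local model the cost of $t$ almost-uniform samples grows like $\sqrt t$ over a wide range. Theorem~\ref{thm:many} shows that for exact samples in the other two models there is no such saving until the total cost reaches $\sqrt m$. Independence oracles for hypergraphs are studied in~\cite{DLM24}, and a stronger oracle that returns a random edge of the queried set is studied in~\cite{CDGM26}.

\section{Conceptual overview}

\paragraph{Batching}
Draw independent uniform pairs of vertices and return the first that is an edge. This is exactly uniform and does not use $m$, but about $n^2/m$ pairs must be tested. Our starting point is that they need not be tested separately. The union of $cn/\sqrt m$ random pairs spans $O(c^2)$ edges in expectation. For small $c$, a single IS query therefore usually clears the whole block, and a block that is not cleared can be halved. This finds the first edge with $O(n/\sqrt m)$ queries.

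\paragraph{One sampler for all moderate degrees}
The lone-edge sampler of~\cite{AL26} draws a random vertex set and succeeds if the set spans exactly one edge. At density about $1/D$, it treats all edges whose endpoints have degree at most $D$ alike, up to a constant factor. It needs about $D^2/m$ attempts, and in~\cite{AL26} it is used for $D\approx\sqrt m$. With batching these attempts cost only $O(D/\sqrt m)$ queries, so we can afford $D=R\sqrt m$. In the IS model this covers every edge. In the hybrid model, random walks reach the remaining edges with $O(n/D)$ queries. Only $O(1)$ edges are extracted by binary search in expectation, which is why the logarithm is additive.

\paragraph{Removing the advice}
These samplers are tuned to an estimate $M$ of $m$, and they may almost ignore some edges if $M$ is too small. We therefore run them at all the scales $M,2M,4M,\dots$, with geometrically decreasing weights. Whatever $M$ is, each edge $e$ then appears at a rate $a(e)=\Omega(\min\{1,M/m\}^3)$, and we can flip a coin of bias $a(e)$.

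We would like to thin all these rates to their common lower bound, but that bound depends on $m$. Instead we use a second coin, which tests whether a \emph{fresh} estimate of $m$ is at most $M$. If the estimator has light tails, then a constant multiple $b$ of this probability lies below every $a(e)$, for every graph and every $M$. A Bernoulli factory keeps $e$ with probability $b/a(e)$, after which all edges have the same rate. A poor estimate can waste queries, but it cannot bias the output.

\subsection{Additional details}

We rely on three elementary procedures, which are constructed in Section~\ref{sec:elementary}.

\begin{lemma}[\proc{Batch}]\label{lem:batch}
Let $S_1,\dots,S_T\subseteq V$ be random sets such that, for all $J\subseteq\{1,\dots,T\}$ and all distinct $u,v\in V$,
\[
\Pr\Big[u,v\in\bigcup_{j\in J}S_j\Big]\le(p|J|)^2 .
\]
One can determine without error which of the sets are independent, using at most $1+16\,Tp\sqrt m$ IS queries in expectation.
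\end{lemma}

An \emph{$a$-coin} is a procedure whose calls, or flips, independently return heads with probability $a$.

\begin{lemma}[\proc{Divide}]\label{lem:divide}
Given an $a$-coin and a $b$-coin, where $a>0$ and $0\le b\le a/3$ are unknown, one can flip a $(b/a)$-coin using $O(1/a)$ flips of the given coins in expectation.
\end{lemma}

For $M>0$, let $\err(M)=\max\{M/m,m/M\}$.

\begin{lemma}[\proc{Rough-Estimate}]\label{lem:rough}
There is an absolute constant $C_0\ge1$ for which the following holds. In each model, $O(R)$ queries in expectation suffice to produce $M\in[1,n^2]$ such that $\Pr[\err(M)\ge y]\le C_0/y^4$ for all $y\ge1$.
\end{lemma}

\section{Preliminaries}

\subsection{Notation scheme}

\paragraph{Graphs and parameters}
We write $\mathrm N_u$ for the neighborhood of $u$, $E_S$ for the set of edges spanned by $S$, and $\vol(S)=\sum_{u\in S}\deg(u)$. Logarithms are binary. Put
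\[
\Lambda=\log(n^2/m)\qquad\text{and}\qquad Q=R+\Lambda .
\]
Both $R$ and $\Lambda$ are at least $1$. We write $R(M)$ for $R$ with $m$ replaced by $M$.

\paragraph{Randomness and cost}
A set drawn from $\Bin(V,p)$ contains each vertex independently with probability $p$. Independent draws from $\Bin(V,p)$ satisfy the hypothesis of Lemma~\ref{lem:batch}. Only queries are counted, and algorithms may draw from any explicitly given distribution. Our algorithms use the neighbor oracle only to obtain uniformly random neighbors.

\begin{definition}[Stream]
A \emph{stream} with rates $a:E\to[0,1]$ is a procedure that receives a duration $\tau>0$ and returns a multiset of edges. The multiplicities of the edges are independent, and that of $e$ is distributed as $\Poi(\tau a(e))$.
\end{definition}

\subsection{A few known tools}

We use the following standard facts about Poisson variables. If $\Poi(\lambda)$ independent trials are made, each returning $e$ with probability $p_e$, then the multiplicities are independent with means $\lambda p_e$ and are Poisson. This form is preserved by taking the union of independent multisets, which adds the means. It is also preserved by keeping each copy of $e$ independently with probability $c_e$, which multiplies the mean by $c_e$. Conditioned on the size of such a multiset, its elements in random order are independent, with law proportional to the means.

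\begin{lemma}[\cite{BHRRS20}; see also \cite{AL26}]\label{lem:extract}
Given $S\subseteq V$, one can deterministically list $E_S$ with $O(1+|E_S|\log n)$ IS queries. If $E_S\ne\emptyset$, one can find one edge of $E_S$ with $O(\log|S|)$ IS queries.
\end{lemma}

\begin{lemma}[Special case of Theorem 1 in \cite{Hub16}]\label{lem:huber}
Given an $x$-coin with unknown $x\in[0,1/4]$, one can flip a $2x$-coin using at most $38$ flips in expectation.
\end{lemma}

\begin{lemma}[Chernoff bounds]\label{lem:chernoff}
Let $Z$ be binomial or Poisson, and let $z>0$. If $\E[Z]\le z/2$ then $\Pr[Z\ge z]\le e^{-z/6}$. If $\E[Z]\ge2z$ then $\Pr[Z\le z]\le e^{-z/6}$.
\end{lemma}

\section{Common samplers}

\subsection{Lone-edge stream}

Let $D\ge1$ and $p=1/(5D)$. Following~\cite{AL26}, the \emph{loneliness factor} of an edge $e=uv$ is
\[
\cL_e=\Pr_{S\sim\Bin(V,p)}\big[E_{S\cup\{u,v\}}=\{e\}\big].
\]
A set $S$ containing $u$ and $v$ spans no edge other than $uv$ if and only if both $S\setminus\{u\}$ and $S\setminus\{v\}$ are independent. Hence an $\cL_e$-coin costs two IS queries per flip.

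\begin{algorithm}[$\proc{Lone-Stream}(D,\tau)$]\leavevmode
\begin{enumerate}
\item Draw $T\sim\Poi(\tau/p^2)$, and draw $S_1,\dots,S_T\sim\Bin(V,p)$ independently.
\item Use \proc{Batch} to find the sets that span an edge.
\item Extract an edge from each such set, and output it if it is the only edge of that set.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:lone}
\proc{Lone-Stream} is a stream with rates $\cL_e$. Its expected cost is
\[
O\big(1+\tau D\sqrt m+\tau m\log(2+n/D)\big).
\]
If $m\le D^2$ and both endpoints of $e$ have degree at most $D$, then $\cL_e\ge1/2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:batch}, Step~2 costs at most $1+16\tau\sqrt m/p$ in expectation. For Step~3, concavity of the logarithm gives, for $S\sim\Bin(V,p)$,
\[
\E\big[\mathbf 1_{E_S\ne\emptyset}\log|S|\big]\le\sum_{uv\in E}p^2\,\E\big[\log|S|\ \big|\ u,v\in S\big]\le mp^2\log(2+np).
\]
Multiplying by $\E[T]$ and using Lemma~\ref{lem:extract} gives the cost bound.

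Each set yields $e$ with probability $p^2\cL_e$, so the rates are as claimed. Finally, a union bound gives
$\cL_{uv}\ge1-p\deg(u)-p\deg(v)-p^2m$. Under the stated conditions this is at least $1-2/5-1/25>1/2$.
\end{proof}

\subsection{Path stream}

Let $k>0$, and call a vertex \emph{tiny} if its degree is at most $k$. The \emph{tininess factor} $\cT_u$ of a non-isolated vertex $u$ is the fraction of its neighbors that are tiny. For $e=uv$, put
\[
\cW_e=\tfrac14\big(\mathbf 1_{u\text{ tiny}}+\mathbf 1_{v\text{ tiny}}+\cT_u+\cT_v\big).
\]
By choosing one of the four terms at random, we can flip a $\cW_e$-coin with $O(1)$ local queries.

\begin{algorithm}[$\proc{Path-Stream}(k,\tau)$]
Make $\Poi(\tau nk/2)$ independent trials of the following form.
\begin{enumerate}
\item Draw a uniform vertex $w$. If it is tiny, proceed with probability $\deg(w)/k$. Otherwise end the trial.
\item Draw a uniform neighbor $u$ of $w$ and a uniform neighbor $v$ of $u$.
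\item Output $wu$ or $uv$, each with probability $1/2$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:path}
\proc{Path-Stream} is a stream with rates $\cW_e$ and expected cost $O(\tau nk)$. If an endpoint of $e$ has degree at most $k$ or at least $4m/k$, then $\cW_e\ge1/8$.
\end{lemma}
\begin{proof}
A trial costs $O(1)$ queries. Each directed edge that leaves a tiny vertex is the first step of the walk with probability $1/(nk)$. A directed edge $u\to v$ is therefore the second step with probability
\[
\frac{\cT_u\deg(u)}{nk}\cdot\frac1{\deg(u)}=\frac{\cT_u}{nk}.
\]
So a trial outputs $e$ with probability $2\cW_e/(nk)$, which gives the rates. At most $2m/k$ vertices are not tiny, so $\deg(u)\ge4m/k$ implies $\cT_u\ge1/2$. The last claim follows.
\end{proof}

\subsection{The stream at a given scale}

\begin{lemma}\label{lem:scale}
In each model and for every $M\ge1$ there is a stream $\proc{Stream}(M,\tau)$, with rates $a_M$, such that:
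\begin{enumerate}
\item an $a_M(e)$-coin costs $O(1)$ queries per flip, for any given edge $e$;
\item if $M\ge m$, then $a_M(e)\ge1/16$ for every edge $e$;
\item the expected cost of the stream is $O(1+\tau\,\err(M)^2\,mQ)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We choose the stream as follows.
\[
\begin{array}{lll}
\text{Model}&\text{Parameters}&a_M(e)\\\hline
\text{IS, or hybrid with }M\le n^{2/3}&D=\min\{M,n\}&\cL_e\\[2pt]
\text{hybrid with }M>n^{2/3}&D=\sqrt{n\sqrt M},\ \ k=4M/D&(\cL_e+\cW_e)/2\\[2pt]
\text{local}&k=2\sqrt M&\cW_e
\end{array}
\]
The first row runs \proc{Lone-Stream}, the third runs \proc{Path-Stream}, and the second runs each of them for duration $\tau/2$. Item~1 is immediate.

Suppose that $M\ge m$. In the first two rows $D^2\ge m$. In the first row all degrees are at most $\min\{m,n\}\le D$. In the second row, a degree above $D$ is above $4m/k$. In the third row $4m/k\le k$. Item~2 now follows from Lemmas~\ref{lem:lone} and~\ref{lem:path}.

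For item~3, let $y=\err(M)$. In the first two rows $D=R(M)\sqrt M$, so $R\sqrt m/y\le D\le yR\sqrt m$. Hence $D\sqrt m\le ymR$ and
\[
\log(2+n/D)\le\log(2+yn/\sqrt m)=O(y\Lambda).
\]
In the second row $nk=4D\sqrt M\le4y^{3/2}mR$. In the third row $nk=2n\sqrt M\le2y^{1/2}mR$. Substituting in the same two lemmas completes the proof.
\end{proof}

\section{Elementary procedures}\label{sec:elementary}

\subsection{Batching independent-set queries}

For every $x>0$, summing two geometric series gives
\begin{equation}\label{eq:geom}
\sum_{i\ge0}\min\{2^ix,\ (2^ix)^{-1}\}\le4 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:batch}]
Assume $T\ge1$, and append empty sets until their number $T'<2T$ is a power of two. Place the sets at the leaves of a complete binary tree, and associate with each node the union of the sets below it. Query the root, and recursively query both children of every internal node that is not independent. A leaf that is never queried lies below an independent node, so all the answers are determined.

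Let $x=p\sqrt m$. A node of height $i$ spans an edge with probability at most $\min\{1,(2^ix)^2\}$. By~\eqref{eq:geom}, the expected number of non-independent nodes is at most
\[
\sum_{i\ge0}\frac{T'}{2^i}\min\{1,(2^ix)^2\}\le4T'x\le8Tx .
\]
Each of them causes at most two queries.
\end{proof}

\subsection{Dividing one coin by another}

\begin{proof}[Proof of Lemma~\ref{lem:divide}]
We first run a Bernoulli race~\cite{DHKN17}: repeatedly flip a uniformly chosen one of the two coins until heads appears. This takes $2/(a+b)$ flips in expectation. The last coin flipped is the $b$-coin with probability $x=b/(a+b)\le1/4$. Thus we have an $x$-coin, and Lemma~\ref{lem:huber} gives a $2x$-coin.

Draw $K\ge1$ with $\Pr[K=i]=2^{-i}$, flip the $2x$-coin $K$ times, and return heads if all these flips are heads. This has probability $\sum_{i\ge1}x^i=x/(1-x)=b/a$. Since $\E[K]=2$, Wald's identity bounds the expected number of original flips by $O(1/a)$.
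\end{proof}

\subsection{A rough estimate of the number of edges}

Call an estimator \emph{coarse} if its output $M$ satisfies $\Pr[\err(M)\ge y]=O(1/y)$ for all $y\ge1$. We construct one for each term that occurs in the definition of $R$.

\begin{lemma}\label{lem:split}
There is a coarse estimator that makes $O(\sqrt m)$ IS queries in expectation.
\end{lemma}
\begin{proof}
Give every vertex an independent uniform sequence of bits. A \emph{cell} of level $i$ consists of the vertices with a given prefix of length $i$. Query the cell $V$ of level $0$, and recursively query both children of every non-independent cell. Return $2^J$, where $J$ is the first level at which all cells are independent.

Let $Y_i$ be the number of edges inside cells of level $i$, so that $\E[Y_i]=m/2^i$. Level $i$ has at most $\min\{2^i,m/2^i\}$ non-independent cells in expectation. By~\eqref{eq:geom}, the expected cost is at most $1+8\sqrt m$.

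The indicators that make up $Y_i$ are pairwise independent, because two distinct edges never form a cycle. Chebyshev's inequality gives $\Pr[J\le i]=\Pr[Y_i=0]\le2^i/m$, and Markov's inequality gives $\Pr[J>i]\le m/2^i$. Hence $\Pr[\err(2^J)\ge y]\le3/y$.
\end{proof}

The other estimators share a doubling scheme.

\begin{lemma}\label{lem:doubling}
Let $j\in\{2,4\}$ and $\rho=(n^2/m)^{1/j}$. Suppose that for each $r=1,2,4,\dots$ there is a test with the following properties, where $z=r/\rho$:
\begin{enumerate}
\item its expected cost is $O(r(1+z^2))$;
\item it fires with probability at most $3z^j$;
\item if $z\ge2$, it fires with probability at least $1-e^{-z/3}$.
\end{enumerate}
Then there is a coarse estimator of expected cost $O(\rho)$.
\end{lemma}
\begin{proof}
Run the tests in order until one fires, and return $n^2/r^j=m/z^j$. The first test has $z\le1$, and a test with $z\ge4$ is reached with probability at most $e^{-z/6}$. Summing the costs gives $O(\rho)$.

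The output is at least $ym$ only if a test with $z^j\le1/y$ fires, which has probability at most $4/y$. For $y\ge256$, the output is at most $m/y$ only if the test with $y^{1/j}/2\le z<y^{1/j}$ does not fire. This has probability at most $\exp(-y^{1/4}/6)=O(1/y)$.
\end{proof}

\begin{lemma}\label{lem:tests}
Such tests exist with $j=2$ in the IS and local models, and with $j=4$ in the hybrid model.
\end{lemma}
\begin{proof}
\emph{IS model.} Draw $r^2$ pairs, each consisting of two independent uniform vertices, and fire if one of them is an edge. Lemma~\ref{lem:batch} applies with $p=2/n$, so the expected cost is at most $1+32rz$. Each pair is an edge with probability $2m/n^2$. The test therefore fires with probability between $1-e^{-2z^2}$ and $2z^2$.

The other two tests use a \emph{probe} with a threshold $k$. It draws $r$ independent uniform vertices and marks each drawn vertex $w$ with probability $\min\{1,\deg(w)/k\}$, using $r$ degree queries. Each draw is marked with probability $\sigma/(nk)$, where
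\[
\sigma=\sum_w\min\{\deg(w),k\}\le2m .
\]
The set $U$ of vertices of degree greater than $k$ satisfies
\begin{equation}\label{eq:U}
|U|\le\sigma/k\qquad\text{and}\qquad|E_U|\ge m-\sigma .
\end{equation}

\emph{Local model.} Run the probe with $k=n/r$, and fire if a vertex is marked. This has probability at most $2mr/(nk)=2z^2$. If $\sigma<m/2$, then~\eqref{eq:U} gives $|U|\ge\sqrt m$ and hence $\sigma\ge k\sqrt m$. So for $z\ge2$ we always have
\[
\frac{\sigma}{nk}\ge\min\Big\{\frac{z^2}{2r},\frac zr\Big\}=\frac zr,
\]
and the test fires with probability at least $1-e^{-z}$.

\emph{Hybrid model.} Now $z^4=r^4m/n^2$. Run the probe with $k=n/r^3$. Also draw $r^2$ sets from $\Bin(V,p)$, where $p=\min\{1,r/n\}$, and apply \proc{Batch}. Fire if a vertex is marked or a set spans an edge. The expected cost is at most $r+1+16rz^2$. The probability of firing is at most $2mr/(nk)+r^2p^2m\le3z^4$.

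Let $z\ge2$. If $p=1$ the test surely fires, so assume $p=r/n$. If $\sigma\ge m/z^2$, then each draw is marked with probability at least $z^2/r$, and the test fires with probability at least $1-e^{-z^2}$.

Otherwise~\eqref{eq:U} gives $p|U|\le z^2$ and $|E_U|\ge m/2$. Let $Y=|E_{S\cap U}|$ for $S\sim\Bin(V,p)$. Its mean $\mu$ is at least $\mu_0=z^4/(2r^2)$, and $\mu_0\le z^2/2$ because $z\le r$. An edge of $E_U$ meets at most $2|U|$ others, so $\E[Y^2]\le\mu(1+2p|U|+\mu)$. Therefore
\[
\Pr[Y>0]\ge\frac{\mu^2}{\E[Y^2]}\ge\frac{\mu_0}{1+2z^2+\mu_0}\ge\frac{\mu_0}{3z^2}=\frac{z^2}{6r^2}.
\]
One of the $r^2$ sets thus spans an edge with probability at least $1-e^{-z^2/6}\ge1-e^{-z/3}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rough}]
In the local model, Lemmas~\ref{lem:doubling} and~\ref{lem:tests} give a coarse estimator of expected cost $O(R)$. In the other two models, alternate queries between the estimator of these lemmas and that of Lemma~\ref{lem:split}, and return the answer of whichever finishes first. The expected cost is $O(R)$. The answer is always one of two coarse estimates, so it is coarse by a union bound.

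Take the median of seven independent runs. Its error is at least $y$ only if four of the runs have error at least $y$, which has probability $O(1/y^4)$. Moving the median to the nearest point of $[1,n^2]$ does not increase its error.
\end{proof}

\section{Sampling and counting without advice}

\subsection{Sampling one edge}

The following algorithm serves all three models. Let $w_i=8^{-i}/2$, so that $\sum_{i\ge0}w_i<1$, and let $\gamma=1/(768\,C_0)$.

\begin{algorithm}[\proc{Sample-Edge}]
Repeat the following round until an edge is returned.
\begin{enumerate}
\item Let $M\gets\proc{Rough-Estimate}$ and $J\gets\lceil\log(n^2/M)\rceil$.
\item Let $F$ be the multiset union of independent runs of $\proc{Stream}(2^iM,\ w_i/M)$ for $i=0,\dots,J$.
\item Independently for each copy of each edge $e$ in $F$, call \proc{Divide} with the two coins below, and keep the copy if the result is heads.
\begin{itemize}
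\item The $a$-coin chooses $i\in\{0,\dots,J\}$ with probability $w_i$ and flips an $a_{2^iM}(e)$-coin. With the remaining probability it returns tails.
\item The $b$-coin obtains a fresh $M'\gets\proc{Rough-Estimate}$. If $M'\le M$, it returns heads with probability $\gamma$. Otherwise it returns tails.
\end{itemize}
\item If any copy was kept, return a uniformly chosen kept copy.
\end{enumerate}
\end{algorithm}

Given $M$, the biases of the two coins are
\[
a(e)=\sum_{i=0}^Jw_i\,a_{2^iM}(e)\qquad\text{and}\qquad b=\gamma\Pr[M'\le M].
\]
Note that $b$ does not depend on $e$. The next lemma shows that the promise of \proc{Divide} holds however inaccurate $M$ is.

\begin{lemma}\label{lem:promise}
For every $M\in[1,n^2]$ and every edge $e$, we have $a(e)>0$ and $b\le a(e)/3$.
\end{lemma}
\begin{proof}
Let $\beta=\min\{1,M/m\}$, and let $i\ge0$ be the least integer with $2^iM\ge m$. Then $i\le J$ and $2^{-i}\ge\beta/2$. By Lemma~\ref{lem:scale}, $a(e)\ge w_i/16\ge\beta^3/256$. By Lemma~\ref{lem:rough}, $b\le\gamma C_0\beta^4\le\beta^3/768$.
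\end{proof}

\begin{lemma}\label{lem:main}
\proc{Sample-Edge} returns each edge with probability exactly $1/m$, and makes $O(Q)$ queries in expectation.
\end{lemma}
\begin{proof}
Consider one round, condition on $M$, and let $y=\err(M)$. The multiplicities in $F$ are independent Poisson variables with means $a(e)/M$.

\emph{Cost of a round.} We have $\err(2^iM)\le2^iy$ and $J\le\Lambda+\log y+1$. By Lemma~\ref{lem:scale}, the expected cost of Step~2 is
\[
\sum_{i=0}^JO\Big(1+\frac{8^{-i}}M\cdot4^iy^2mQ\Big)=O(J+1+y^3Q)=O(y^3Q).
\]
A flip of either coin costs $O(R)$ queries in expectation and uses fresh randomness. By Lemmas~\ref{lem:divide} and~\ref{lem:promise} and Wald's identity, the expected cost of Step~3 is
\[
\sum_{e\in E}\frac{a(e)}M\cdot O\Big(\frac R{a(e)}\Big)=O(yR).
\]
Lemma~\ref{lem:rough} implies $\E[\err(M)^3]\le1+3C_0$. Averaging over $M$, a round costs $O(Q)$ in expectation.

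\emph{Uniformity.} Given $M$, a copy of $e$ is kept with probability exactly $b/a(e)$. The numbers of kept copies of the $m$ edges are therefore independent, and each is distributed as $\Poi(b/M)$. By symmetry the round returns all edges with equal probability. This holds for every $M$, so it also holds unconditionally.

\emph{Number of rounds.} Given $M$, the round succeeds with probability $1-e^{-bm/M}$. Let $\nu$ be a median of the output of \proc{Rough-Estimate}, and let $y_0=(4C_0)^{1/4}$. With probability at least $1/2-1/4$ we have $\nu\le M\le y_0m$. In that case $b\ge\gamma/2$, so $bm/M\ge\gamma/(2y_0)$. Hence a round succeeds with probability $\Omega(1)$.

The rounds are independent and identically distributed. The algorithm therefore halts almost surely with a uniform edge, and its expected cost is $O(Q)$ by Wald's identity.
\end{proof}

\subsection{Counting edges}

A counting algorithm never has to name a vertex. This lets us avoid the term $\Lambda$ by hashing.

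\begin{lemma}\label{lem:count}
In the hybrid and IS models, for every $0<\eps<1$, approximate counting takes $O(R/\eps^2)$ queries in expectation.
\end{lemma}
\begin{proof}
Let $y_1=(20C_0)^{1/4}$, and let $M$ be $y_1$ times the output of \proc{Rough-Estimate}. With probability at least $0.95$ we have $m\le M\le y_1^2m$. Assume this for now.

The basic estimator runs $\proc{Stream}(M,\tau)$ with $\tau=640y_1^2/(\eps^2M)$. For each returned copy of an edge $e$, it flips an $a_M(e)$-coin until heads appears. Let $Z$ be the total number of flips. A geometric variable with parameter $a$ has mean $1/a$ and second moment at most $2/a^2$. Hence
\[
\E[Z]=\tau m\qquad\text{and}\qquad\mathrm{Var}[Z]\le\sum_{e\in E}\frac{2\tau}{a_M(e)}\le32\tau m .
\]
By Chebyshev's inequality, $Z/\tau\in(1\pm\eps)m$ with probability at least $0.95$. The expected cost is $O(Q/\eps^2)$.

If $R(M)<\sqrt M$, we apply the basic estimator to $G$. In this case $R(M)=\Omega((n^2/m)^{1/4})=\Omega(\Lambda)$, so $Q=O(R(M))$.

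If $R(M)=\sqrt M$, we assign the vertices independently and uniformly to $n'=\lceil40M^2\rceil$ buckets. There are at most $2m$ non-isolated vertices, and with probability at least $0.95$ no two of them share a bucket. Contracting the buckets then gives a simple graph with $n'$ vertices and $m$ edges. An IS query to it is a single IS query to $G$. We apply the IS version of the basic estimator to this graph, for which the value of $Q$ is at most $\sqrt m+\log(n'^2/m)=O(\sqrt M)$.

In both cases we stop the estimator after $CR(M)/\eps^2$ queries. For a large constant $C$, this adds at most $0.05$ to the failure probability, for a total of at most $0.2$. The cutoff applies to every value of $M$, and $R(M)\le\sqrt{\err(M)}\,R$. By Lemma~\ref{lem:rough}, the overall expected cost is $O(R/\eps^2)$.
\end{proof}

\section{Sampling many edges}\label{sec:many}

Repeating \proc{Sample-Edge} gives the first upper bound in Theorem~\ref{thm:many}. Here we prove the second, using only IS queries. We produce edges in groups of $s\approx\sqrt m$, after first searching for all the vertices of degree above $s$. The search may miss some of them, so we must show that this is rare enough to be corrected in the \emph{joint} distribution of the group. The correction uses few queries, but we do not bound its computation time.

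Let $L=\lceil\log n\rceil$. We assume that $n$ exceeds a sufficiently large constant, since otherwise we can read the graph. A list of $L$ colorings of $V$ with $8s$ colors has $8sL$ color classes. Call the list \emph{expanding} if every $Y\subseteq V$ with $|Y|\le s$ meets at least $|Y|$ of these classes.

\begin{lemma}\label{lem:expand}
A list of $L$ independent uniform colorings with $8s$ colors is expanding with probability at least $1/2$.
\end{lemma}
\begin{proof}
Fix $Y$ of size $j\le s$, and expose its $Lj$ colors one at a time. Each repeats an earlier color of the same coloring with conditional probability at most $1/8$. If $Y$ meets fewer than $j$ classes, then there are at least $(L-1)j$ repeats. This has probability at most $2^{Lj}8^{-(L-1)j}$. There are at most $2^{Lj}$ sets of size $j$, so the failure probability is at most $\sum_{j\ge1}2^{-(L-3)j}\le1/2$.
\end{proof}

Let $s\ge L^8$ be an integer, and put $\mu=L^8/s$ and $N=10L$. Step~5 below is the truncated geometric filter of~\cite{AL26}.

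\begin{algorithm}[$\proc{Try-Group}(s)$]\leavevmode
\begin{enumerate}
\item Abort with probability $n^{-2}$.
\item Draw $L$ uniform colorings with $8s$ colors, conditioned on being expanding. For each class $I$, independently draw $B_I\sim\Bin(V,\mu)$ and list $E_{I\cup B_I}$. Let $H$ be the set of endpoints of all listed edges.
\item Let $Z$ be the number of pairs $(I,v)$ such that $v\in B_I$ and $v$ has a neighbor in $I$. Abort unless $L^4s/2\le Z\le L^8s/4$.
\item Give each vertex pair that meets $H$ an independent $\Poi(\mu)$ multiplicity. For each $u\in H$, list the edges spanned by $u$ and its partners of positive multiplicity. Let $F$ consist of the edges that meet $H$, with their multiplicities.
\item Run $\proc{Lone-Stream}(s,N\mu)$. For each returned copy of an edge $e$ disjoint from $H$, flip an $\cL_e$-coin until heads appears or $N$ flips are made. If $i$ flips were made, add the copy to $F$ with probability $i/N$.
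\item Abort if $|F|<s$. Otherwise return the first $s$ elements of $F$ in a random order.
\end{enumerate}
\end{algorithm}

Call $s$ \emph{suitable} if $L^2m\le s^2\le L^4m$.

\begin{lemma}\label{lem:group}
For every $s\ge L^8$, \proc{Try-Group} returns each tuple in $E^s$ with probability at most $m^{-s}$. If $s$ is suitable, it aborts with probability $O(n^{-2})$ and makes $s\cdot\poly(L)$ queries in expectation.
\end{lemma}
\begin{proof}
\emph{The test in Step~3.} Fix expanding colorings. Let $\kappa$ be the number of pairs $(I,v)$ such that $v$ has a neighbor in $I$. Then $Z$ is binomial with mean $\mu\kappa$, and
\[
\min\{m,s^2\}\le\sum_v\min\{\deg(v),s\}\le\kappa\le2Lm .
\]
The first inequality is clear if at least $s$ vertices have degree at least $s$. Otherwise, orient each edge away from an endpoint of smaller or equal degree. Every vertex $v$ then has out-degree at most $\min\{\deg(v),s\}$, so the sum is at least $m$. The second inequality is expansion, and the third holds because each vertex lies in $L$ classes.

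If $m>s^2/2$, then $\E[Z]\ge L^8s/2$. If $m<s^2/L^6$, then $\E[Z]\le2L^3s\le L^4s/4$. In either case, Lemma~\ref{lem:chernoff} shows that Step~3 is passed with probability at most $e^{-L^4s/12}\le m^{-s}$. So from now on assume
\begin{equation}\label{eq:range}
s^2/L^6\le m\le s^2/2 ,
\end{equation}
which includes the suitable case.

\emph{Missed vertices.} Call a vertex \emph{heavy} if its degree exceeds $s$. By~\eqref{eq:range}, there are at most $s$ heavy vertices. Let $X$ be the set of heavy vertices outside $H$. For a fixed set $X_0$ of heavy vertices, apply expansion to each set $\mathrm N_v\cap X_0$. This gives at least $\vol(X_0)$ pairs $(I,v)$ such that $v$ has a neighbor in $I\cap X_0$. If $v\in B_I$ for any one of them, then $H$ meets $X_0$. Thus
\begin{equation}\label{eq:miss}
\Pr[X_0\subseteq X]\le e^{-\mu\vol(X_0)} .
\end{equation}

\emph{The probability of a tuple.} Condition on an outcome of Steps~1--3 that does not abort. The multiplicities in $F$ are independent Poisson variables with means $\mu\lambda(e)$, where
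\[
\lambda(e)=\begin{cases}1&\text{if $e$ meets $H$,}\\1-(1-\cL_e)^N&\text{otherwise.}\end{cases}
\]
Here we used that the expected number of flips in Step~5 is $(1-(1-\cL_e)^N)/\cL_e$. By Lemma~\ref{lem:lone}, every edge disjoint from $X$ has $\lambda(e)\ge1-n^{-10}$. Hence $\|\lambda\|=\sum_e\lambda(e)\ge(1-n^{-10})(m-\vol(X))$.

Since $\lambda\le1$, a given tuple is returned with conditional probability at most
\begin{equation}\label{eq:tuple}
\min\{1,\|\lambda\|^{-s}\}\le(1+n^{-3})\,m^{-s}\exp\big(4Ls\,\vol(X)/m\big).
\end{equation}
If $\vol(X)\le m/2$, this follows from $(1-x)^{-1}\le e^{2x}$ for $x\in[0,1/2]$ and from $s\le L^3n$. If $\vol(X)>m/2$, the right-hand side is at least $1$, because $m\le e^{2L}$.

By~\eqref{eq:range}, $4Ls/m\le4L^7/s\le\mu/2$. By~\eqref{eq:miss},
\[
\E\big[e^{\mu\vol(X)/2}\big]\le\sum_{X_0}e^{-\mu\vol(X_0)/2}\le\big(1+e^{-\mu s/2}\big)^n\le1+n^{-3}.
\]
Averaging~\eqref{eq:tuple} and accounting for Step~1, each tuple has probability at most
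\[
(1-n^{-2})(1+n^{-3})^2\,m^{-s}\le m^{-s}.
\]

\emph{Suitable $s$.} Now $L^4s\le\E[Z]\le L^8s/8$, so Step~3 aborts with probability $O(n^{-2})$. By~\eqref{eq:miss}, $X$ is empty except with probability $ne^{-L^8}$. When it is empty, $|F|$ is Poisson with mean at least $\mu m/2\ge2s$. So Step~6 also aborts with probability $O(n^{-2})$.

Without the conditioning in Step~2, each set $I\cup B_I$ is distributed as $\Bin(V,p')$ for some $p'\le2\mu$. It then spans at most $4\mu^2m\le4L^{14}$ edges in expectation, and by Lemma~\ref{lem:expand} the conditioning at most doubles this. By Lemma~\ref{lem:extract}, the cost of Step~2 and the size of $H$ are $s\cdot\poly(L)$ in expectation. Given $H$, Step~4 lists at most $\sum_{u\in H}(\mu\deg(u)+\mu^2m)\le2L^6s+L^{14}|H|$ edges in expectation. Step~5 costs $s\cdot\poly(L)$ by Lemma~\ref{lem:lone}.
\end{proof}

\begin{lemma}\label{lem:many}
For every $t\ge1$, one can draw $t$ independent uniform edges with $(\sqrt m+t)\,\poly(\log n)$ IS queries in expectation.
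\end{lemma}
\begin{proof}
We first show how to draw a uniform element of $E^s$ for any given $s$. If $s<L^8$, list all the edges and sample from the list. Otherwise run $\proc{Try-Group}(s)$. If it aborts, apply the correction of~\cite{Tet20}: query all vertex pairs, and compute the probability $P(\vec e\,)$ with which $\proc{Try-Group}(s)$ returns each tuple $\vec e$ on this graph. Then return $\vec e$ with probability proportional to $m^{-s}-P(\vec e\,)$. By Lemma~\ref{lem:group} these numbers are nonnegative, and their sum is the probability of aborting. The overall output is therefore uniform. If $s$ is suitable, the expected cost is $s\cdot\poly(L)$ in both cases.

Now let $M$ be the median of $O(L)$ runs of the IS version of \proc{Rough-Estimate}, so that $\err(M)\le\sqrt L$ with probability at least $1-n^{-2}$. In that event $s=\lceil\sqrt{L^3M}\rceil$ is suitable. Draw $\lceil t/s\rceil$ independent groups and return the first $t$ edges. They are independent and uniform for every value of $s$.

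If $s$ is suitable, the expected cost is $(s+t)\poly(L)$. Any IS algorithm can be limited to $2n^2$ queries, at most doubling its cost, by reading the graph once $n^2$ queries have been made. With this limit, unsuitable values of $s$ contribute $O(1)$ to the expectation.
\end{proof}

\section{Lower bounds}

Fix $n\ge4$, $1\le m\le\binom n2$ and an algorithm for $n$-vertex graphs. Let $q$ be the maximum of its expected number of queries over graphs with $m$ edges.

For every task below, $q\ge1/3$. Indeed, there are two graphs with disjoint sets of acceptable outputs: two different single edges for sampling, and a single edge and the complete graph for counting. If the algorithm halts without a query with probability $\alpha$, then $2\cdot\frac23\le\alpha+2(1-\alpha)$, so $\alpha\le2/3$.

Let $k$ be the largest integer with $\binom k2\le m$. The \emph{base graph} is a $k$-clique together with, if $m>\binom k2$, one more vertex joined to $m-\binom k2$ clique vertices. It has $m$ edges and between $\sqrt m$ and $4\sqrt m$ vertices, and any three of its vertices span an edge. Fix an order for its adjacency lists. Let $G_1$ be obtained by embedding it in $V$ through a uniformly random injection. We call the images \emph{base vertices}; all other vertices of $G_1$ are isolated.

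The following lemma refines the indistinguishability arguments of~\cite{AHL26,AL26} so that they remain useful when $q$ is much larger than $R$. We prove it in Section~\ref{sec:construction}.

\begin{lemma}\label{lem:hide}
In the hybrid or IS model, suppose that $m\le n^2/10^4$ and $q\le\sqrt m/10^4$. There is a random supergraph $G_2$ of $G_1$ with at least $4m$ edges such that the runs on $G_1$ and $G_2$, with the same internal randomness, are identical with probability at least $0.9\,e^{-Cq/R}$. Here $C$ is an absolute constant.
\end{lemma}

\begin{lemma}\label{lem:lb-one}
In each model, a weak sampler has $q=\Omega(R+\Lambda)$. In the hybrid and IS models, an approximate counter with $\eps\le1/2$ has $q=\Omega(R)$.
\end{lemma}
\begin{proof}
By Markov's inequality, a weak sampler returns an edge of $G_1$ within $6q$ queries with probability at least $1/2$. Fix its internal randomness so that this still holds. Consider its decision tree to depth $6q$, where IS queries branch both ways and local queries are answered as for an isolated vertex. This tree does not depend on $G_1$ and has fewer than $2^{6q+1}$ nodes. Each node names at most two vertices, either as the argument of a local query or as the endpoints of the output.

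A successful run either follows the tree to an output edge, or leaves the tree through a local query to a base vertex. Either way, some named vertex is a base vertex. A union bound gives $1/2\le2^{6q+2}\cdot4\sqrt m/n$, so $\Lambda\le12q+10=O(q)$. In the local model the tree is a path, so $1/2\le(6q+2)\cdot4\sqrt m/n$ and $q=\Omega(R)$.

It remains to prove $q=\Omega(R)$ in the other two models. This is immediate if $m>n^2/10^4$, since then $R=O(1)$. It is also immediate if $q>\sqrt m/10^4$. Otherwise Lemma~\ref{lem:hide} applies. A weak sampler returns an edge of $G_1$ with probability at least $2/3$ on input $G_1$, and at most $m\cdot2/(4m)=1/2$ on input $G_2$. A counter returns a value at most $3m/2$ with probability at least $2/3$ on $G_1$, and at most $1/3$ on $G_2$. In both cases the two runs differ with probability at least $1/6$. Thus $0.9\,e^{-Cq/R}\le5/6$, and $q=\Omega(R)$.
\end{proof}

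\begin{lemma}\label{lem:lb-many}
In the hybrid and IS models, if $1\le t\le m\le n^2/10^4$, then an algorithm that returns $t$ independent uniform edges has $q=\Omega(\min\{tR,\sqrt m\}+t/\log n)$.
\end{lemma}
\begin{proof}
If $q\le\sqrt m/10^4$, apply Lemma~\ref{lem:hide}. When the two runs are identical, all $t$ edges returned on $G_2$ belong to $G_1$. This has probability at most $4^{-t}$. Hence $0.9\,e^{-Cq/R}\le4^{-t}$ and $q=\Omega(tR)$. This proves the first term.

For the second term, let the input be a uniformly random graph with $m$ edges. The output contains at least $t-\binom t2/m\ge t/2$ distinct edges in expectation. It therefore contains at least $t/4$ distinct edges with probability at least $1/3$, and with probability at least $1/6$ this happens within $6q$ queries. Fix the internal randomness so that this still holds. There are at most $(n+1)^{6q}$ possible outputs within $6q$ queries. A fixed set of at least $t/4$ pairs consists of edges with probability at most $(m/\binom n2)^{t/4}\le2^{-t}$. Hence $(n+1)^{6q}\,2^{-t}\ge1/6$. Together with $q\ge1/3$, this gives $q=\Omega(t/\log n)$.
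\end{proof}

\subsection{The lower-bound construction}\label{sec:construction}

\begin{proof}[Proof of Lemma~\ref{lem:hide}]
Let $h=\lceil12\sqrt m/R\rceil$ and $\ell=\lceil R\sqrt m/4\rceil$. Since $1\le R\le\min\{\sqrt m,n/\sqrt m\}$, we have
\[
h\ell\ge3m,\qquad h\le13\sqrt m/R,\qquad\ell\le R\sqrt m,\qquad4\sqrt m+h+\ell\le18\sqrt m+n/4\le n/2 .
\]
Choose disjoint uniformly random sets $A$ and $B$ of non-base vertices, of sizes $h$ and $\ell$. Obtain $G_2$ from $G_1$ by adding all edges between $A$ and $B$.

We simulate the run on $G_1$ while revealing the embedding gradually. To \emph{inspect} a vertex whose status is unknown is to reveal which vertex of the base graph, if any, is mapped to it. For an IS query, we inspect the unknown vertices of the set one at a time, until three base vertices are known in the set or no unknown vertex remains. This determines the answer. For a local query, we inspect its argument if necessary and reveal the location of the requested neighbor, if there is one. Each query uncovers at most three base vertices. At every point, the embedding is uniform among those consistent with what has been revealed.

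During the first $\lfloor20q\rfloor$ queries, at most $60q\le\sqrt m/2$ base vertices are uncovered. Each inspection in this period therefore finds a base vertex with conditional probability at least $\sqrt m/(2n)$. It follows that the expected number of these inspections is at most $120qn/\sqrt m$. By two applications of Markov's inequality, with probability at least $0.9$ the run halts within $20q$ queries and inspects at most $2400qn/\sqrt m\le n/4$ vertices.

Fix $G_1$ and such a run. Let $W$ be the set of inspected non-base vertices, and let $W_0\subseteq W$ consist of those that received a local query. The run on $G_2$ is identical provided that $A\cap W=\emptyset$ and $B\cap W_0=\emptyset$. Indeed, no local query then touches a new edge. A set reported as not independent remains so in $G_2$. A set reported as independent has all its non-base vertices in $W$, so it avoids $A$ and remains independent.

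Choose the vertices of $A$ and then of $B$ one at a time. There are always at least $n/2$ candidates, so the two conditions hold with probability at least
\[
\Big(1-\frac{2|W|}n\Big)^h\Big(1-\frac{2|W_0|}n\Big)^\ell\ge\exp\Big(-\frac{4h|W|}n-\frac{4\ell|W_0|}n\Big).
\]
Here $h|W|/n=O(q/R)$. In the IS model $W_0$ is empty. In the hybrid model $|W_0|\le20q$ and $\ell/n\le R\sqrt m/n\le1/R$. In both models the right-hand side is therefore $e^{-O(q/R)}$.
\end{proof}

\phantomsection
\end{document}
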